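\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ralg}{\mathbb R_{\rm alg}}
\newcommand{\Sext}{S^{\rm ext}_G(M)}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Minimal flows of NIP groups are generically definable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group definable in an NIP structure $M$. We prove that along any minimal flow of external types of $G$, every externally definable set is locally definable outside a nowhere dense set, which is moreover null for every stationary measure. No amenability is assumed. It follows that the flow of types $S_G(M)$, each of its minimal subflows, and the flow of external types have the same Ellis group, although by a theorem of Baro and Palac\'in the Ellis semigroups may differ. The model-theoretic core is a partition theorem: every finite externally definable colouring of $G(M)$ is constant on a definable weakly generic set. On the other hand, the minimal ideals can differ already over the real algebraic numbers, and the Ellis groups can differ in a simple theory.
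\end{abstract}

\maketitle

\section{Introduction}

Many constructions attached to a structure $M$ only run smoothly after one has added its \emph{externally definable} sets, that is, the traces on $M$ of sets definable in an elementary extension. The half-plane $y<\pi x$ over the field $\Ralg$ of real algebraic numbers is an example. One then has to ask whether the outcome describes $M$, or only the larger structure. In this paper we answer this question for the two basic objects of definable topological dynamics, the minimal flows and the Ellis group, for every group definable in an NIP theory.

The setting is due to Newelski \cite{N09,N12}. If $G$ is a group definable in $M$, then $G(M)$ acts on the space $S_G(M)$ of ultrafilters of definable subsets of $G(M)$, and on the space $\Sext$ of ultrafilters of externally definable subsets. The first flow is the one given by the structure. The second is the one used in practice, because it is its own Ellis enveloping semigroup. They are related by the restriction map and by an epimorphism of semigroups,
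\[
\rho:\Sext\to S_G(M)\qquad\text{and}\qquad \Lambda:\Sext\to E(S_G(M)).
\]
Baro and Palac\'in \cite{BP} characterised when $\Lambda$ is injective, and proved that it is not for the additive group of the plane over $\Ralg$ or over an $\aleph_0$-saturated real closed field. So the two semigroups are different. However, what one extracts from an Ellis semigroup is a minimal left ideal $X$ and the \emph{Ellis group} $u*X$, where $u\in X$ is an idempotent. Their theorem leaves open whether the difference reaches these objects.

There is nothing to prove if all types over $M$ are definable. For an arbitrary NIP structure, Chernikov, Pillay and Simon \cite{CPS} showed that definable amenability and the connected components of $G$ do not change when the externally definable sets are added. If $G$ is definably amenable, then by Chernikov and Simon \cite[Section 5]{CS18} the minimal flows are generically dominated by $G/G^{00}$, and this quotient is the Ellis group; that settles the question in the amenable case. Without amenability $G/G^{00}$ no longer controls the dynamics \cite{GPP}. The Ellis group is known to be Hausdorff \cite{CGK,BZ} and of size at most $2^{|T|}$ \cite{Sto}, and it has been computed for real and $p$-adic groups \cite{YZ}, but these results are formulated for the external flow.

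Our main theorem applies to all NIP groups. A continuous surjection of compact spaces is \emph{irreducible} if every non-empty open set contains a whole fibre. For minimal flows, such maps are also called highly proximal extensions \cite{AG}.

\begin{thm}[Theorem \ref{T:main}]\label{I:main}
Let $G$ be a group definable in an NIP structure $M$, let $X$ be a minimal subflow of $\Sext$ and let $Z=\rho(X)$. Then $\rho:X\to Z$ is irreducible. More precisely, for every externally definable $B\subset G(M)$, the set of types in $Z$ whose extensions in $X$ do not all agree on $B$ is closed, nowhere dense, and null for every stationary measure on $Z$.
\end{thm}

Invariant measures are stationary, and stationary measures always exist when $G(M)$ is countable. Every minimal subflow of $S_G(M)$ arises as such a $Z$. Thus any one of them already carries the universal minimal externally definable flow, up to a highly proximal extension. In particular we obtain:

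\begin{thm}[Corollary \ref{C:Ellis}]\label{I:Ellis}
Let $G$ be a group definable in an NIP structure $M$ and let $Z$ be any minimal subflow of $S_G(M)$. The following hold:
\begin{enumerate}[$i)$]
\item The Ellis groups of $\Sext$, of $S_G(M)$ and of $Z$ are canonically isomorphic as topological groups.
\item An element of an Ellis group $u*X\subset\Sext$ is determined by its restriction to $M$.
\item The algebra $\RO(Z)$ of regular open sets, with its $G(M)$-action, does not depend on $Z$ up to isomorphism. Its group of equivariant automorphisms is isomorphic to the Ellis group.
\end{enumerate}
\end{thm}

Newelski conjectured that an element of the Ellis group is determined by its coset modulo $G^{00}$. Item $ii)$ is a weakening which holds for every NIP group, and $iii)$ describes the Ellis group with no reference to external sets or to a semigroup.

Both theorems rest on a partition theorem for weakly generic (that is, piecewise syndetic) sets.

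\begin{thm}[Theorem \ref{T:partition}]\label{I:partition}
Let $G$ be a group definable in an NIP structure $M$. If a definable weakly generic subset of $G(M)$ is partitioned into finitely many externally definable sets, then one of them contains a definable weakly generic set.
\end{thm}

In Section \ref{sec:4} we show that these results are sharp. For a definably compact torus over $\Ralg$ the map $\Lambda$ is not injective on the minimal ideal, so ``irreducible'' cannot be replaced by ``injective''. For a vector space in a simple theory the two Ellis groups have different cardinalities.

We end the introduction with some comments on the proofs. Theorem \ref{I:partition} follows from the fact that weak genericity is an open condition on parameters, which we deduce from the $(p,q)$-theorem, together with two known arguments: the construction of invariant types of Chernikov and Kaplan \cite{CK}, and the one behind honest definitions \cite{CS13,CPS}. The $(p,q)$-theorem was applied to genericity in \cite{CS18}, and invariant types close to ours, the piecewise strong f-generic types, were introduced by Stonestrom \cite{Sto}.

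The difficulty in passing to Theorem \ref{I:main} is that the definable set $D$ given by the partition theorem meets \emph{some} minimal flow, over which we have no control. We use instead the difference set $DD^{-1}$, which meets all of them. We show that if translates of such sets did not separate the points of $X$ generically, then a family of finite VC-dimension would cut $X$ into exponentially many pieces. This part of the argument is carried out in Section \ref{sec:2} for abstract Boolean algebras. It is in the spirit of the theory of tame flows \cite{Gl,FGJO}, but it uses no structure theorem and no countability assumption. Tameness alone would not suffice: Hoffmann and Krupi\'nski \cite{HK} observe that passing from a tame ambit to its enveloping semigroup can enlarge the Bohr compactification, and ask for a dynamical reason why this does not occur in model theory. For definable groups, Definition \ref{D:adm} provides one.

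\section{Minimal flows of Stone spaces}\label{sec:2}

In this section $\Gamma$ is a discrete group. A \emph{flow} is a compact Hausdorff space on which $\Gamma$ acts by homeomorphisms, subflows are closed and non-empty, and measures on compact spaces are regular Borel probability measures. We say that a set $U$ \emph{splits} a set $P$ if both $P\cap U$ and $P\setminus U$ are non-empty.

\subsection{Set-up}
We follow the notation of \cite[Section 2]{BP}. If $\B\subset\mathcal P(\Gamma)$ is a left-invariant Boolean algebra, its Stone space $S(\B)$ is a flow, with clopen sets $[B]=\{p \mid B\in p\}$. For $q\in S(\B)$ and $B\in\B$ put
\[
d_qB=\{g\in\Gamma \mid g^{-1}B\in q\}.
\]
The algebra $\B$ is \emph{$d$-closed} if it contains all these sets.

\begin{fact}[{\cite{N12,N14}; see \cite[Section 2]{BP}}]\label{F:semigroup}
Let $\A\subset\B$ be left-invariant Boolean algebras with $\B$ $d$-closed, and let $\rho:S(\B)\to S(\A)$ be the restriction map. The operation
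\[
p*q=\{B\in\B \mid d_qB\in p\}=\lim_{g\to p}gq
\]
is associative, continuous and equivariant in $p$, and it identifies $S(\B)$ with its Ellis semigroup. There is a continuous equivariant epimorphism of semigroups $\Lambda:S(\B)\to E(S(\A))$, $p\mapsto\ell_p$, given by $\ell_p(\rho(q))=\rho(p*q)$.
\end{fact}

\begin{fact}[Ellis; see \cite{Aus}]\label{F:Ellis}
The minimal subflows of $S(\B)$ are its minimal left ideals, and they are isomorphic to each other. If $X$ is one of them, then:
\begin{enumerate}
\item $X*q$ is a minimal subflow for every $q\in S(\B)$. If $q$ is \emph{almost periodic}, that is, if it lies in some minimal subflow, then $q\in X*q$.
\item $X$ contains an idempotent $u$. We have $p*u=p$ for all $p\in X$, and $K=u*X$ is a group with identity $u$, the \emph{Ellis group}.
\item For each $x\in X$ the map $p\mapsto p*x$ is an automorphism of the flow $X$. Every endomorphism of $X$ has this form for a unique $x\in K$. In particular $\Aut(X)\cong K$.
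\end{enumerate}
\end{fact}

The group $K$ carries a canonical topology, the $\tau$-topology. We only need to know that a continuous equivariant epimorphism of Ellis semigroups maps Ellis groups onto Ellis groups, by a quotient map for these topologies \cite[Facts 2.3 and 2.5]{KLM}.

A set $B\subset\Gamma$ is \emph{generic} if $FB=\Gamma$ for some finite $F\subset\Gamma$. It is \emph{thick} if its left translates have the finite intersection property, and \emph{weakly generic} if $FB$ is thick for some finite $F$. The next two lemmas are standard.

\begin{lemma}\label{L:wg}
A set $B\in\B$ is weakly generic if and only if it belongs to an almost periodic element of $S(\B)$. In particular, the subsets of $\Gamma$ which are not weakly generic form a left-invariant ideal.
\end{lemma}
\begin{proof}
By compactness, $FB$ is thick if and only if $[FB]$ contains a minimal subflow. A minimal subflow is covered by finitely many translates of $[B]$ if and only if it meets $[B]$. For the last assertion take $\B=\mathcal P(\Gamma)$.
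\end{proof}

\begin{lemma}\label{L:irr}
Let $\pi:X\to Z$ be a factor map of minimal flows, with $X$ a Stone space. For a clopen $U\subset X$ consider the closed set $\partial_\pi U=\pi(U)\cap\pi(X\setminus U)$.
\begin{enumerate}
\item The image of a non-empty open set has non-empty interior.
\item If $\pi$ is irreducible, then every $\partial_\pi U$ is nowhere dense.
\item If $\pi$ is irreducible and $\beta$ is a homeomorphism of $X$ with $\pi\circ\beta=\pi$, then $\beta$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ is clopen and non-empty, then finitely many translates of the closed set $\pi(U)$ cover $Z$. This gives (1). If $\partial_\pi U$ contains a non-empty open set $W$, then $U\cap\pi^{-1}(W)$ is a non-empty open set containing no fibre, which gives (2). Finally, if $\beta$ is not the identity, there is a non-empty open $U$ disjoint from $\beta(U)$, and $U$ cannot contain a fibre.
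\end{proof}

We now isolate the properties of definable and externally definable sets that we shall use.

\begin{definition}\label{D:adm}
Let $\A\subset\B$ be left-invariant Boolean subalgebras of $\mathcal P(\Gamma)$ with $\B$ $d$-closed. The pair $(\A,\B)$ is \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item For each $B\in\B$ the family $\{gBh \mid g,h\in\Gamma\}$ has finite VC-dimension.
\item Both $\A$ and $\B$ are closed under the operation $(B_1,B_2)\mapsto B_1B_2^{-1}$.
\item For every weakly generic $D_0\in\A$ and every $B\in\B$, there is a weakly generic $D\in\A$ with $D\subset D_0$ which is not split by $B$.
\end{enumerate}
\end{definition}

By iteration, (A3) holds for finitely many sets $B$ at once. In particular, \emph{every generic $B\in\B$ contains a weakly generic member of $\A$}. Indeed, if $\Gamma=FB$ and the weakly generic set $D\in\A$ is split by no $fB$ with $f\in F$, then $f^{-1}D\subset B$ for some $f\in F$.

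For the rest of the section we fix an admissible pair $(\A,\B)$, a minimal subflow $X$ of $S(\B)$ and an idempotent $u\in X$. We put $Z=\rho(X)$ and $K=u*X$. Topological notions refer to $X$ and $Z$, and $\partial U$ is the set of Lemma \ref{L:irr} for the map $\rho:X\to Z$.

\subsection{Irreducibility}
Three arguments below end by contradicting the following bound.

\begin{lemma}\label{L:count}
For every clopen $U\subset X$ there is a polynomial $Q$ such that any $t$ sets of the form $g\alpha(U)$, with $g\in\Gamma$ and $\alpha\in\Aut(X)$, generate a Boolean algebra with at most $Q(t)$ atoms.
\end{lemma}
\begin{proof}
Write $U=[B]\cap X$. By (A1) and the Sauer--Shelah lemma applied to the dual family (see \cite[Chapter 6]{Sim}), there is a polynomial $Q$ such that any $t$ sets of the form $gBh$ generate at most $Q(t)$ atoms.

If $\alpha^{-1}$ is the map $p\mapsto p*y$, then $g\alpha(U)=[d_y(gB)]\cap X$. So it suffices to count the atoms generated by $t$ subsets $d_{y_j}(g_jB)$ of $\Gamma$. Choose a finite set $T\subset\Gamma$ meeting each of these atoms. For each $j$, choose $h_j\in\Gamma$ which lies in exactly those sets $a^{-1}g_jB$, for $a\in T$, that belong to the ultrafilter $y_j$. Then $d_{y_j}(g_jB)$ and $g_jBh_j^{-1}$ have the same trace on $T$. Hence there are at most $Q(t)$ atoms.
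\end{proof}

For a clopen set $I=[B]\cap X$ put
\[
I^\flat=\{g\in\Gamma \mid gu\in I\}=d_uB\in\B .
\]
This set is generic when $I\neq\emptyset$, because finitely many translates of $I$ cover $X$. Also, for $q\in S(\B)$ we have
\begin{equation}\label{eq:flat}
I^\flat\in q\ \Leftrightarrow\ q*u\in I.
\end{equation}
Let $J\subset X$ be clopen too. As the orbit of $u$ is dense in $X$,
\begin{equation}\label{eq:return}
\{g\in\Gamma \mid gJ\cap I\neq\emptyset\}=I^\flat(J^\flat)^{-1}.
\end{equation}
Applying this to $X\setminus I$ and using (A2), we see that the set
\[
C(J,I)=\{g\in\Gamma \mid gJ\subset I\}
\]
belongs to $\B$. We can therefore define the clopen set
\[
O(J,I)=\{p\in X \mid C(J,I)\in p\}.
\]
It grows when $J$ shrinks, and $gO(J,I)=O(J,gI)$. Since $p*x=\lim_{g\to p}gx$, we have
\begin{equation}\label{eq:O}
p\in O(J,I)\text{ and }x\in J\ \Rightarrow\ p*x\in I.
\end{equation}

The next lemma is a uniform version of the familiar fact that the elements of a tame enveloping semigroup have many points of continuity.

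\begin{lemma}\label{L:cont}
Let $J_0$ and $I$ be clopen subsets of $X$ with $J_0\neq\emptyset$.
\begin{enumerate}
\item For every $p\in X$ there is a non-empty clopen $J\subset J_0$ such that $p$ belongs to $O(J,I)$ or to $O(J,X\setminus I)$.
\item If $I\neq\emptyset$, there is a non-empty clopen $J\subset J_0$ with $O(J,I)\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails. Then for every non-empty clopen $J\subset J_0$, the set of $g$ such that $g^{-1}I$ splits $J$ belongs to $p$. Hence any finitely many non-empty clopen subsets of $J_0$ are split by a single translate of $I$. By induction we find $t$ translates of $I$ which cut $J_0$ into $2^t$ pieces, for every $t$. This contradicts Lemma \ref{L:count}.

For (2), fix $p\in X$ and write $X=FI$ with $F$ finite. Applying (1) repeatedly, we get a non-empty clopen $J\subset J_0$ such that for each $f\in F$ one of $C(J,fI)$ and $C(J,X\setminus fI)$ is in $p$. The sets $C(J,X\setminus fI)$ for $f\in F$ have empty intersection. Thus $p\in O(J,fI)$ for some $f$, and so $f^{-1}p\in O(J,I)$.
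\end{proof}

The following is the key step. It says that the two alternatives in Lemma \ref{L:cont}(1) can be told apart, generically, by sets of the small algebra $\A$.

\begin{prop}\label{P:key}
Let $J$ and $I$ be clopen subsets of $X$ with $J\neq\emptyset$. Then
\[
\rho\big(O(J,I)\big)\cap\rho\big(O(J,X\setminus I)\big)
\]
has empty interior in $Z$.
\end{prop}
\begin{proof}
Suppose that it contains a non-empty open set $W$. The set $O=O(J,I)\cap\rho^{-1}(W)$ is open and non-empty, so there is a finite $F\subset\Gamma$ with $X=F^{-1}O$. Since $J^\flat$ is generic, (A3) yields a weakly generic $D\in\A$ such that
\begin{itemize}
\item $D\subset J^\flat$, and
\item for no $f\in F$ is $fD$ split by $I^\flat$.
\end{itemize}
By Lemma \ref{L:wg} there is an almost periodic $q\in S(\B)$ with $D\in q$. It need not lie in $X$, but by Fact \ref{F:Ellis} we have $q=p_0*q$ for some $p_0\in X$. Choose $f\in F$ such that $p=fp_0$ lies in $O$. Then $p*q=fq$, so
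\[
fD\in p*q.
\]

\noindent\emph{Claim 1.} We have $fD\subset I^\flat$.

\noindent\emph{Proof of Claim 1.} As $J^\flat\in q$, we get $q*u\in J$ by \eqref{eq:flat}. Since $p\in O(J,I)$, it follows from \eqref{eq:O} that $p*q*u\in I$. Thus $I^\flat\in p*q$, again by \eqref{eq:flat}. So $I^\flat$ meets $fD$, and it does not split it. \hfill$\square${\tiny Claim 1}

\medskip
Consider the set $H=fDD^{-1}$, which belongs to $\A$ by (A2).

\medskip
\noindent\emph{Claim 2.} We have $H\in p$.

\noindent\emph{Proof of Claim 2.} We know that $d_q(fD)\in p$. If $g\in d_q(fD)$, then both $g^{-1}fD$ and $D$ belong to $q$. So they intersect, that is, $g\in H$. \hfill$\square${\tiny Claim 2}

\medskip
Since $\rho(p)\in W$, there is some $p'\in O(J,X\setminus I)$ with $\rho(p')=\rho(p)$. By Claim 2, both $H$ and $C(J,X\setminus I)$ belong to $p'$. However, $H\subset I^\flat(J^\flat)^{-1}$ by Claim 1, so these two sets are disjoint by \eqref{eq:return}. This is a contradiction.
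\end{proof}

\begin{theorem}\label{T:irr}
The map $\rho:X\to Z$ is irreducible.
\end{theorem}
\begin{proof}
Otherwise there is a non-empty clopen $U\subset X$ which contains no fibre, that is, with $\rho(X\setminus U)=Z$. The same then holds for every translate of $U$. Fix a finite $F$ with $X=FU$.

\medskip
\noindent\emph{Claim.} For all non-empty clopen sets $P$ and $J_0$ there are a non-empty clopen $J\subset J_0$ and some $f\in F$ such that $fU$ splits $O(J,P)$.

\noindent\emph{Proof of the Claim.} By Lemma \ref{L:cont}(2), there is a non-empty clopen $J_1\subset J_0$ with $O(J_1,P)\neq\emptyset$. Choose $f\in F$ such that $fU$ meets $O(J_1,P)$. By Lemma \ref{L:irr}(1), the set $\rho(O(J_1,P))$ contains a non-empty open set $W$. Since $\rho(X\setminus fU)=Z$, we can pick
\[
p\in\rho^{-1}(W)\cap(X\setminus fU).
\]
By Lemma \ref{L:cont}(1) there is a non-empty clopen $J\subset J_1$ such that $p\in O(J,P)$ or $p\in O(J,X\setminus P)$.

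In the second case, $O(J,X\setminus P)\cap\rho^{-1}(W)$ is open and non-empty, so its image has non-empty interior. This image is contained in $W\subset\rho(O(J_1,P))\subset\rho(O(J,P))$, which contradicts Proposition \ref{P:key}. Hence $p\in O(J,P)\setminus fU$. As $O(J,P)$ contains $O(J_1,P)$, it also meets $fU$. \hfill$\square${\tiny Claim}

\medskip
Let $P_1,\dots,P_n$ be any partition of $X$ into non-empty clopen sets. Apply the Claim to each $P_i$ in turn, shrinking $J$ at each step. Since $O(J,P_i)$ grows when $J$ shrinks, we obtain a single non-empty clopen $J$ and elements $f_i\in F$ such that $f_iU$ splits $O(J,P_i)$ for every $i$. Pick $x\in J$ and let $\alpha$ be the automorphism $p\mapsto p*x$ of $X$. By \eqref{eq:O} we have $\alpha(O(J,P_i))\subset P_i$. Therefore $\alpha(f_iU)=f_i\alpha(U)$ splits $P_i$.

Thus, refining the partition by the sets $f\alpha(U)$ with $f\in F$ at least doubles the number of its pieces. After $t$ such refinements, we have at most $t|F|$ sets of the form $g\alpha(U)$ which generate at least $2^t$ atoms. For large $t$ this contradicts Lemma \ref{L:count}.
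\end{proof}

\subsection{Stationary measures}
We call a measure $\nu$ on a flow \emph{stationary} if for every finite $F\subset\Gamma$ there is a countably supported probability $m$ on $\Gamma$, whose support contains $F$, such that
\[
\nu=\sum_{g\in\Gamma} m(g)\,g\nu .
\]
Invariant measures are stationary. If $\Gamma$ is countable, every flow carries a stationary measure: take $m$ of full support and apply the Markov--Kakutani theorem. The next result is an analogue of the regularity theorem for tame almost automorphic systems \cite{FGJO}.

\begin{theorem}\label{T:null}
Let $\nu$ be a stationary measure on $Z$. Then $\nu(\partial U)=0$ for every clopen $U\subset X$. Consequently $\nu$ has a unique lift $\mu$ to $X$. This lift is stationary, and for all $B\in\B$ and $\varepsilon>0$ there is $D\in\A$ with $\mu([B\mathbin\triangle D]\cap X)<\varepsilon$.
\end{theorem}
\begin{proof}
Suppose that $\nu(\partial U)=2\delta>0$.

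\medskip
\noindent\emph{Claim.} Given non-empty open sets $W_1,\dots,W_n\subset Z$, some translate of $\partial U$ meets more than $\delta n$ of them.

\noindent\emph{Proof of the Claim.} Choose a finite $F$ with $F^{-1}W_i=Z$ for all $i$, and choose $m$ for $F$ as in the definition. Note that $m(g)\,g\nu\le\nu$ for all $g$. By stationarity and Jensen's inequality, the operator
\[
R\varphi(z)=\sum_g m(g)\varphi(gz)
\]
is a contraction of $L^2(\nu)$ which preserves integrals. By the mean ergodic theorem, the averages $h_N=\frac1N\sum_{k=1}^NR^k1_{\partial U}$ converge in $L^2(\nu)$ to a function $h$ with $Rh=h$ and $\int h\,d\nu=2\delta$. We have
\[
\sum_g m(g)\int\big(h(gz)-h(z)\big)^2d\nu(z)=2\|h\|^2-2\langle Rh,h\rangle=0.
\]
So the set $Y=\{h>\delta\}$, which has positive measure, equals $g^{-1}Y$ up to a null set for every $g\in F$. For each $i$ there is $g\in F$ with $\nu(g^{-1}W_i\cap Y)>0$, and hence
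\[
\nu(W_i\cap Y)\ge m(g)\,\nu\big(g^{-1}(W_i\cap Y)\big)>0.
\]
Let $\nu_i$ be the normalised restriction of $\nu$ to $W_i\cap Y$, and let $\lambda=\frac1n\sum_i\nu_i$. Then $\int h\,d\lambda>\delta$. Since $\lambda$ has bounded density with respect to $\nu$, also $\int h_N\,d\lambda>\delta$ for large $N$. Now $h_N$ is a countable convex combination of the indicator functions of the sets $g^{-1}\partial U$. So $\lambda(g^{-1}\partial U)>\delta$ for some $g$, and then $\nu_i(g^{-1}\partial U)>0$ for more than $\delta n$ indices $i$. \hfill$\square${\tiny Claim}

\medskip
Let $P_1,\dots,P_n$ be a partition of $X$ into non-empty clopen sets. By Theorem \ref{T:irr}, each open set $W_i=Z\setminus\rho(X\setminus P_i)$ is non-empty. If $g\,\partial U$ meets $W_i$, then $P_i$ contains a fibre which is split by $gU$. By the Claim, a single translate of $U$ therefore refines the partition into at least $(1+\delta)n$ pieces. Iterating, we find $t$ translates of $U$ which generate at least $(1+\delta)^t$ atoms. This contradicts Lemma \ref{L:count}, so $\nu(\partial U)=0$.

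The measure $\nu$ has a lift $\mu$ by the Hahn--Banach theorem. For any lift and any clopen $U$, the sets $U$ and $X\cap\rho^{-1}(\rho(U))$ differ only above $\partial U$, so $\mu(U)=\nu(\rho(U))$. Hence $\mu$ is unique. If $\nu=\sum m(g)g\nu$, then $\sum m(g)g\mu$ is also a lift, so it equals $\mu$. For the last assertion put $U=[B]\cap X$, and use the regularity of $\nu$ to approximate $\rho(U)$ in measure by a clopen set $[D]\cap Z$.
\end{proof}

\subsection{Ellis groups}
We now draw the algebraic consequences of Theorem \ref{T:irr}.

\begin{cor}\label{C:abstract}
The following hold:
\begin{enumerate}
\item The map $\rho$ is injective on $K$.
\item The epimorphisms $S(\B)\to E(S(\A))\to E(Z)$, given by $\Lambda$ and by restriction to $Z$, induce topological isomorphisms of Ellis groups.
\item The algebras $\RO(Z)$ and $\RO(X)$ are equivariantly isomorphic, and their group of equivariant automorphisms is isomorphic to $K$.
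\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $k,l\in K$ with $\rho(k)=\rho(l)$. For $p\in X$ we have $\rho(p*k)=\ell_p(\rho(k))=\rho(p*l)$. Replacing $p$ by $p*k^{-1}$, we see that the automorphism $p\mapsto p*k^{-1}*l$ preserves the fibres of $\rho$. By Lemma \ref{L:irr}(3) it is the identity. Evaluating at $u$ gives $k=l$.

(2) For $k\in K$ we have $\ell_k(\rho(u))=\rho(k)$, and $\rho(u)\in Z$. So by (1) the composite map is injective on $K$. The two induced maps of Ellis groups are then bijective quotient maps, and hence homeomorphisms.

(3) An irreducible map induces an isomorphism of regular open algebras, by taking the interior of the closure of the preimage. This gives the first assertion.

Let $\tilde X$ be the Stone space of $\RO(X)$, and let $\pi:\tilde X\to X$ be dual to the inclusion of the clopen sets. Every non-empty regular open set contains a non-empty clopen set, so $\pi$ is irreducible, and therefore the flow $\tilde X$ is minimal. Each $\alpha\in\Aut(X)$ induces $\tilde\alpha\in\Aut(\tilde X)$ with $\pi\tilde\alpha=\alpha\pi$. By Fact \ref{F:Ellis}(3) and Stone duality, it remains to see that every $\sigma\in\Aut(\tilde X)$ has this form.

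The set $Y=\{(\pi\xi,\pi\sigma\xi) \mid \xi\in\tilde X\}$ is a minimal subflow of $X\times X$. Fix $(x,y)\in Y$. As $Y$ is closed and invariant, it contains $\{(p*x,p*y) \mid p\in X\}$, which by Fact \ref{F:Ellis}(3) is the graph of an automorphism $\alpha$ of $X$. By minimality $Y$ is this graph. Thus $\pi\sigma=\alpha\pi=\pi\tilde\alpha$, and so $\sigma=\tilde\alpha$ by Lemma \ref{L:irr}(3).
\end{proof}

\section{Externally definable sets in NIP groups}\label{sec:3}

Fix a complete NIP theory $T$, a model $M$, a monster model $\bar M\succ M$ and an $M$-definable group $G$. Let $\Def_G(M)$ and $\Def^{\rm ext}_G(M)$ be the algebras of definable and of externally definable subsets of $G(M)$. Their Stone spaces are $S_G(M)$ and $\Sext$, and the second algebra is $d$-closed by \cite[Lemma 1.3]{N12}. Our goal is to prove that this pair is admissible. We use the following known results.

\begin{fact}\label{F:NIP}\leavevmode
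\begin{enumerate}
\item (Shelah \cite{Sh}.) Projections of externally definable subsets of $M^n$ are externally definable.
\item A formula forks over $M$ if and only if it divides over $M$ \cite{CK}. A global type does not fork over $M$ if and only if it is $M$-invariant \cite[Chapter 5]{Sim}.
\item (A case of the $(p,q)$-theorem \cite{AK,Mat}; see \cite[Chapter 6]{Sim}.) For every $v$ there are $k$ and $r$ with the following property. If a finite family of sets has VC-dimension at most $v$, and any $k$ of its members, repetitions allowed, have a common point, then some set of at most $r$ points meets all its members.
\end{enumerate}
\end{fact}

As defined, weak genericity involves an infinite conjunction. In an NIP theory finitely many of its terms suffice.

\begin{lemma}\label{L:open}
Let $\varphi(x,y)$ be a formula which implies $x\in G$. There are formulas $\chi_n(y)$ for $n\ge1$, using only the parameters of $\varphi$ and $G$, with the following property. For every model $N$ containing these parameters and every $b\in N$, the set $\varphi(N,b)$ is weakly generic in $G(N)$ if and only if $N\models\chi_n(b)$ for some $n$.
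\end{lemma}
\begin{proof}
For fixed $n$, the unions of $n$ left translates of instances of $\varphi$ are instances of a single formula. So they form a family of finite VC-dimension, with a bound independent of the model. Let $k$ and $r$ be given by Fact \ref{F:NIP}(3) for this bound. Let $\chi_n(y)$ say that there are $f_1,\dots,f_n\in G$ such that any $k$ left translates of $\bigcup_if_i\,\varphi(G,y)$ have a common point. A weakly generic instance clearly satisfies some $\chi_n$.

Conversely, suppose that $N\models\chi_n(b)$, with witnesses $f_i$. Put $\Gamma=G(N)$ and $B=\bigcup_if_i\,\varphi(N,b)$. For any finitely many left translates of $B$ there are $r$ points such that each of these translates contains one of them. By compactness of $S(\mathcal P(\Gamma))^r$, there are ultrafilters $q_1,\dots,q_r$ on $\Gamma$ such that every left translate of $B$ belongs to one of them. In other words,
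\[
\Gamma=d_{q_1}B\cup\dots\cup d_{q_r}B.
\]
Let $p\in S(\mathcal P(\Gamma))$ be almost periodic, and choose $i$ with $d_{q_i}B\in p$. Then $B$ belongs to $p*q_i$, which is almost periodic by Fact \ref{F:Ellis}(1). By Lemma \ref{L:wg} the set $B$ is weakly generic, and hence so is $\varphi(N,b)$.
\end{proof}

In particular, whether $\varphi(x,b)$ is weakly generic depends only on the type of $b$, and not on the model in which it is evaluated.

\begin{lemma}\label{L:inv}
Every weakly generic $M$-definable set $D_0\subset G$ belongs to a global $M$-invariant type all of whose definable subsets of $G$ are weakly generic.
\end{lemma}
\begin{proof}
The formulas which fork over $M$ form an ideal, and so do those defining subsets of $G$ which are not weakly generic. If the lemma fails, then by compactness and Fact \ref{F:NIP}(2) we have
\[
x\in D_0\ \vdash\ \varphi(x,b)\vee\psi(x,c),
\]
where $\varphi(x,b)$ divides over $M$ and $\psi(x,c)$ defines a subset of $G$ which is not weakly generic. Choose $b_1,\dots,b_n\equiv_Mb$ such that $\bigwedge_i\varphi(x,b_i)$ is inconsistent, and choose $c_i$ with $b_ic_i\equiv_Mbc$. Then $D_0$ is covered by the sets $\psi(x,c_i)$, none of which is weakly generic. This contradicts Lemma \ref{L:wg}.
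\end{proof}

\begin{theorem}\label{T:partition}
Let $D_0\subset G(M)$ be definable and weakly generic, and let $B_1,\dots,B_n\subset G(M)$ be externally definable. Then there is a definable weakly generic $D\subset D_0$ which is split by no $B_i$. In particular, every generic externally definable subset of $G(M)$ contains a definable weakly generic set.
\end{theorem}
\begin{proof}
By induction we may assume that there is a single set $B=\varphi(M,b)$, with $b$ in a small model $N\succeq M$. Write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. Consider the pair $(N,M)$, with a predicate $P$ for $M$, and let $(N',M')$ be an $(|M|+|T|)^+$-saturated elementary extension of it. We may assume that $N'\prec\bar M$. Let $q$ be given by Lemma \ref{L:inv} for $D_0$. The next claim is the argument of \cite[Proposition 1.1]{CS13}; see also \cite[Section 3.2]{CPS}.

\medskip
\noindent\emph{Claim.} There are a formula $\theta(x,y)$ over $M$, a tuple $d\in M'$ and $e\in\{0,1\}$ such that $\theta(x,d)\in q$ and $\theta(M',d)\subset\varphi^e(M',b)$.

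\noindent\emph{Proof of the Claim.} Suppose not. Then for every finite tuple $\bar a$ from $M'$ and each $e\in\{0,1\}$, the set
\[
q|_{M\bar a}(x)\cup\{P(x),\varphi^e(x,b)\}
\]
is finitely satisfiable in $(N',M')$, and hence realised. So we can choose $a_i\in M'$ for $i<\omega$ such that $a_i$ realises $q|_{Ma_0\dots a_{i-1}}$, and $\varphi(a_i,b)$ holds exactly for even $i$. As $q$ is $M$-invariant, this sequence is indiscernible. That contradicts NIP. \hfill$\square${\tiny Claim}

\medskip
We may assume that $\theta(x,y)$ implies $x\in D_0$. By the choice of $q$ the formula $\theta(x,d)$ is weakly generic, so $d$ satisfies one of the formulas $\chi_j(y)$ which Lemma \ref{L:open} attaches to $\theta$. Thus $(N',M')$ satisfies
\[
\exists y\in P\ \Big(\chi_j(y)\wedge\forall x\in P\,\big(\theta(x,y)\to\varphi^e(x,b)\big)\Big).
\]
The parameters of this sentence lie in $N$, so it also holds in $(N,M)$. If $d_0\in M$ is a witness, then $D=\theta(M,d_0)$ is weakly generic by Lemma \ref{L:open}, and it is contained in $B$ or in its complement. The last assertion follows as in the remark after Definition \ref{D:adm}.
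\end{proof}

We can now prove the main results.

\begin{theorem}\label{T:main}
The pair $(\Def_G(M),\Def^{\rm ext}_G(M))$ is admissible. Hence, for every minimal subflow $X$ of $\Sext$ with image $Z$ in $S_G(M)$:
\begin{enumerate}
\item The maps $\rho:X\to Z$ and $\Lambda:X\to\Lambda(X)$ are irreducible.
\item For every externally definable $B\subset G(M)$, the closed set $\partial([B]\cap X)$ is nowhere dense in $Z$ and null for every stationary measure on $Z$.
\item Restriction is a bijection between the stationary measures on $X$ and those on $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $B=\varphi(M,b)$, then the sets $gBh$ are traces on $M$ of instances of the formula $\varphi(y_1^{-1}xy_2^{-1},b)$. So (A1) holds by NIP. The set $B_1B_2^{-1}$ is a projection of $\{(g,h) \mid gh\in B_1,\ h\in B_2\}$, so (A2) holds by Fact \ref{F:NIP}(1). Condition (A3) is Theorem \ref{T:partition}.

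Now apply Theorems \ref{T:irr} and \ref{T:null} and Lemma \ref{L:irr}(2). For $\Lambda$, note that $\rho(p)$ is the value of $\ell_p$ at the type of the identity, so each fibre of $\Lambda$ lies in a fibre of $\rho$.
\end{proof}

\begin{cor}\label{C:Ellis}
Let $Z$ be any minimal subflow of $S_G(M)$. The epimorphisms
\[
\Sext\to E(S_G(M))\to E(Z)
\]
induce topological isomorphisms of Ellis groups, and $\rho$ is injective on every Ellis group of $\Sext$. The algebra $\RO(Z)$ is independent of $Z$ up to equivariant isomorphism, and its group of equivariant automorphisms is isomorphic to the Ellis group.
\end{cor}
\begin{proof}
Any minimal subflow $X$ of $\rho^{-1}(Z)$ maps onto $Z$, and all minimal subflows of $\Sext$ are isomorphic. Apply Corollary \ref{C:abstract}.
\end{proof}

We finish the section with two further consequences. The first extends the result of \cite{CPS} that externally definable subgroups of finite index are definable. The second shows that the kernel of the action on a minimal flow is given by one partial type in all models.

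\begin{cor}\leavevmode
\begin{enumerate}
\item If $B\subset G(M)$ is externally definable and weakly generic, then $BB^{-1}$ contains a definable generic set.
\item There is a normal subgroup $G^{\min}$ of $G$, type-definable over the parameters of $G$, such that for every model $N$ containing these parameters, $G^{\min}(N)$ is the kernel of the action of $G(N)$ on each minimal subflow of $S_G(N)$ and of $S^{\rm ext}_G(N)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Choose a minimal subflow $X$ of $\Sext$ with $I=[B]\cap X\neq\emptyset$, and a definable weakly generic $D\subset I^\flat$. If $g\in DD^{-1}$, then $gI\cap I\neq\emptyset$ by \eqref{eq:return}, so $g\in BB^{-1}$. Moreover, if $q$ is almost periodic with $D\in q$, then $DD^{-1}$ contains $d_qD$. The latter is generic, because finitely many translates of $[D]$ cover the orbit of $q$.

(2) Let $X$ be a minimal subflow of $S^{\rm ext}_G(N)$. By Theorem \ref{T:main} and Lemma \ref{L:irr}(3), the actions on $X$ and on $\rho(X)$ have the same kernel. If $g$ moves a point of $X$, there is a non-empty clopen $I$ with $gI\cap I=\emptyset$, and then $g\notin DD^{-1}$ for any definable weakly generic $D\subset I^\flat$. Conversely, if $g\notin DD^{-1}$ with $D$ weakly generic, then $g$ moves every almost periodic $q$ containing $D$. As all minimal subflows are isomorphic, it moves a point of $X$.

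So the kernel is the intersection of the sets $DD^{-1}$, for $D$ weakly generic and $N$-definable. By Lemma \ref{L:open} it is defined by the formulas
\[
\forall y\,\big(\chi_n(y)\to x\in\varphi(G,y)\varphi(G,y)^{-1}\big),
\]
where $\varphi$ ranges over the formulas over the parameters of $G$ which imply $x\in G$. These do not depend on $N$.
\end{proof}

\section{Sharpness of the results}\label{sec:4}

\subsection{Minimal ideals over the real algebraic numbers}
Baro and Palac\'in showed that $\Lambda$ is not injective for the torus below \cite[Section 4.3]{BP}. We show that injectivity already fails on the minimal ideal.

\begin{prop}\label{P:torus}
Let $M$ be the field $\Ralg$ and let $G$ be $[0,1)^2$ with addition modulo $1$. If $X$ is a minimal subflow of $\Sext$, then $\Lambda$ is not injective on $X$. Moreover, the flows $X$ and $\Lambda(X)$ are not isomorphic.
\end{prop}
\begin{proof}
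We regard $G(M)$ as a dense subgroup of the compact group $\mathbb T=G(\R)$, with the topology of the torus. Since all types over $\R$ are definable \cite{MS}, the externally definable subsets of $G(M)$ are the traces of the real semialgebraic subsets of $\mathbb T$.

For each sign, consider the real semialgebraic sets which contain $(t,\pi t\pm s)$ for all sufficiently small $t>0$ and all $s>0$ sufficiently small in terms of $t$. By o-minimality they form an ultrafilter, all of whose members have non-empty interior. So their traces form an element $p^\pm\in\Sext$. The inequality $y>\pi x$ shows that $p^+\neq p^-$. Every member of $p^\pm$ is generic, since finitely many $G(M)$-translates of any non-empty open set cover $\mathbb T$. A generic set meets every subflow, so $p^+,p^-\in X$.

To prove that $\ell_{p^+}=\ell_{p^-}$, we must check that $p^+$ and $p^-$ agree on $d_qD$ for every definable $D\subset G(M)$ and every $q\in S_G(M)$. Let $c\in\mathbb T$ be the point all of whose $M$-definable open neighbourhoods belong to $q$. Let $V_1$ and $V_0$ be the interiors of $D(\R)$ and of its complement. For $g\in G(M)$ we have
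\[
g+c\in V_1\ \Rightarrow\ g\in d_qD,\qquad g+c\in V_0\ \Rightarrow\ g\notin d_qD.
\]
The set $\mathbb T\setminus(V_0\cup V_1)$ is $M$-definable of dimension at most one. It contains no segment of slope $\pi$, because the derivative of an $M$-definable function at an algebraic point is algebraic. By o-minimality, there is thus $i\in\{0,1\}$ such that $(t,\pi t)+c\in V_i$ for all small $t>0$. As $V_i$ is open, the trace of $V_i-c$ belongs to both $p^+$ and $p^-$. This trace is not split by $d_qD$, as required.

Finally, composing $\Lambda$ with an isomorphism $\Lambda(X)\to X$ would give a non-injective endomorphism of $X$, contradicting Fact \ref{F:Ellis}(3).
\end{proof}

The same field shows that ``generic'' cannot be weakened to ``weakly generic'' in the last assertion of Theorem \ref{T:partition}.

\begin{example}
In $(\Ralg^2,+)$, the externally definable set
\[
B=\{(x,y) \mid x>0\text{ and }0<y-\pi x<\sqrt x\}
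\]
contains arbitrarily large discs, so it is thick. An unbounded definable subset of $B$ would contain the graph of a definable function $f$ on a half-line, with $f(x)/x\to\pi$. This is impossible, since such a limit is algebraic or infinite. So every definable subset of $B$ is bounded, and none is weakly generic.
\end{example}

\subsection{Ellis groups without NIP}
Let $M$ consist of two $\F_2$-vector spaces $V$ and $W$ of dimension $\aleph_0$, together with a non-degenerate bilinear pairing $V\times W\to\F_2$. It is well known that the theory of $M$ is $\aleph_0$-categorical and simple, and that it eliminates quantifiers; see \cite{CH}.

\begin{prop}\label{P:simple}
For $G=(V,+)$, the Ellis group of $S_G(M)$ has cardinality $2^{\aleph_0}$, while that of $\Sext$ has cardinality $2^{2^{\aleph_0}}$.
\end{prop}
\begin{proof}
For a subspace $H$ of the dual space $V^*$, let $\A_H$ be the Boolean algebra generated by the singletons and the kernels of the forms in $H$. By quantifier elimination $\Def_G(M)=\A_W$. By compactness every linear form on $V$ is given by an element of $W(\bar M)$, so $\Def_G^{\rm ext}(M)=\A_{V^*}$.

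Each $\A_H$ is invariant and $d$-closed, since $d_q$ sends a singleton to a set with at most one point, and a hyperplane to itself or to its complement. A non-principal $p\in S(\A_H)$ is determined by the value it assigns to each $h\in H$. This assignment is linear in $h$, and every element of $H^*$ occurs, because consistent finite systems of linear equations have infinitely many solutions in $V$. So the non-principal ultrafilters form a copy of the compact group $H^*$. On it $V$ acts by translations with dense orbits, and $*$ is the addition. Hence $H^*$ is a minimal left ideal and a group, so it is the Ellis group of $S(\A_H)$. It remains to note that $W$ has dimension $\aleph_0$ and $V^*$ has dimension $2^{\aleph_0}$.
\end{proof}

\end{document}
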